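# A Short Proof for the Equilibrium Premium in Cap-and-Trade Markets with Costly Access

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borri, Liu, Tsyvinski, and Wu (2026) show that a cap-and-trade market with costly access has a unique surrender-month premium, whose elasticity with respect to intermediary return impact lies between one half and one. We give a short, self-contained proof of their proposition and all five of its corollaries. The idea is to solve the equilibrium condition for return impact instead of the premium. In logarithms this defines a curve with slope between one and two, which gives existence, uniqueness, and the elasticity results at once. A rescaled form of the same condition gives both limits, scale invariance, and amplification. The proof also covers access costs that vanish at different rates.

## 1. Introduction

A compliance deadline concentrates demand. Firms that have not bought their emission allowances by the surrender date must buy them together, and intermediaries charge a premium for supplying them. A higher premium gives firms more reason to trade early, which reduces the demand that caused it. This paper asks how little mathematics is needed to characterize that feedback.

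Borri, Liu, Tsyvinski, and Wu (2026), henceforth BLTW, model the feedback and calibrate it to the European carbon market. Their main theoretical result is their Proposition 1, together with Corollaries 1–5. It gives each firm's optimal access intensity, a unique equilibrium premium, and the response of that premium to the two trading frictions.

Their proof is the only earlier one we know. It is elementary, but it needs a separate argument for nearly every claim: a crossing argument, implicit differentiation, a calculation with the derivative of the Lambert function, two-sided estimates of the premium, an asymptotic contradiction, and a guess-and-verify step.

We replace these with two observations. First, the premium is an implicit function of return impact, but return impact is an explicit function of the premium. Its logarithmic slope is one plus an average of numbers in $(0,1)$. That fact yields existence, uniqueness, differentiability, both elasticity formulas, and both elasticity bounds.

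Second, when residual demand is taken as the unknown, the frictions enter only through their ratios. This is scale invariance. Residual demand is at least any one firm's contribution and at most the total shortfall, and these two inequalities give the two limits. Amplification is the case of equal ratios.

The argument draws on three lines of work. The first is BLTW. The model and the statements of Proposition 1 and Corollaries 1–5 are theirs. So are several ingredients that reappear below, including the share-weighted formula for the slope of demand, the bound of residual demand by the total shortfall, and the scalar equation for proportional costs.

The second is equilibrium comparative statics. Studying the graph of equilibria, instead of solving for prices one economy at a time, is the viewpoint of Balasko (1975). Writing each agent's action as a function of one aggregate is the method of Cornes and Hartley (2007). The elasticity has the form of the competitive pass-through rate, for which see Weyl and Fabinger (2013).

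The third is the use of logarithmic coordinates. The equation $w+\log w=t$ defines the Wright omega function (Corless and Jeffrey, 2002), the logarithmic form of the Lambert function (Corless, Gonnet, Hare, Jeffrey, and Knuth, 1996). These coordinates are also standard for positive fixed points, as in Feyzmahdavian, Johansson, and Charalambous (2012). We assume no result from any of these papers. The proof uses only one-variable calculus.

## 2. Setting and Notation

We work in BLTW's one-shot known-shortfall specification, writing $\psi_i$ for their $\tilde\psi_i$ and $D$ for their $D_A$. There are finitely many regulated firms, called operators. Operator $i$ has a shortfall $d_i\ge0$ and an access-cost parameter $\psi_i>0$. The total shortfall is $D_0=\sum_i d_i$, and the time to the deadline is $\tau>0$.

Each operator selects the Poisson rate $\lambda$ at which it gets to trade. One trading opportunity suffices to avoid the premium $\pi\ge0$, so the operator solves

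$$
\max_{\lambda\ge0}\ \Big\{d_i\pi\big(1-e^{-\lambda\tau}\big)-\frac{\psi_i}{2}\lambda^2\Big\}. \tag{1}
$$

Let $\lambda_i^*(\pi)$ be the solution and put $w_i=\tau\lambda_i^*(\pi)$. The expected demand left at the deadline is

$$
D(\pi)=\sum_i d_ie^{-w_i}.
$$

Given intermediary return impact $\varphi>0$, an **equilibrium premium** is a solution $\pi_A\ge0$ of

$$
\pi=\varphi D(\pi). \tag{2}
$$

The Lambert function $W$ is the inverse of $y\mapsto ye^y$ on $[0,\infty)$. It is therefore continuous, strictly increasing, and unbounded, with $W(0)=0$. When $D_0>0$, we define

$$
\varrho_i=\frac{d_ie^{-w_i}}{D(\pi)},\qquad \omega=\sum_i\varrho_i\,\frac{w_i}{1+w_i}.
$$

The shares $\varrho_i$ sum to one, so $\omega$ is a weighted average.

## 3. The Mechanism in a One-Operator Benchmark

A single operator with $d>0$ shows where the constants come from. Optimality requires $we^w=d\pi\tau^2/\psi$, and equilibrium requires $\pi=\varphi de^{-w}$. Up to additive constants,

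$$
\log\pi=\log w+w,\qquad \log\varphi=\log w+2w.
$$

As $w$ runs over $(0,\infty)$, the second expression takes every real value once. Each $\varphi$ thus has exactly one equilibrium. For small $w$ the logarithm dominates both expressions, and the elasticity of $\pi$ with respect to $\varphi$ is near one. For large $w$ the linear terms dominate, and the elasticity is near one half.

With many operators, we index the same curve by $\log\pi$. Heterogeneity then enters its slope only through a weighted average.

## 4. Equilibrium with Endogenous Access

The statements in this section are those of BLTW and keep their numbering. The Appendix proves them in three steps.

### 4.1 Access and the Equilibrium Premium

**Proposition 1.** *For every $\pi\ge0$, problem (1) has the unique solution*

$$
\lambda_i^*(\pi)=\frac1\tau\,W\!\Big(\frac{d_i\pi\tau^2}{\psi_i}\Big). \tag{3}
$$

*This intensity is nondecreasing in $d_i$ and $\pi$ and nonincreasing in $\psi_i$, strictly in each case when $d_i\pi>0$. If $D_0>0$, then $\varphi D$ is continuous and strictly decreasing, starts at $\varphi D(0)=\varphi D_0$, and tends to zero at infinity. Equation (2) then has exactly one solution $\pi_A$, and $\pi_A>0$.*

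### 4.2 Dampening and Amplification

From now on $D_0>0$. In Corollaries 1–5, all quantities are evaluated at equilibrium, and parameters that are not mentioned are held fixed.

**Corollary 1.** *The premium is differentiable in $\varphi$, we have $D'(\pi_A)<0$, and*

$$
\varepsilon\equiv\frac{\partial\log\pi_A}{\partial\log\varphi}=\frac1{1+\varphi|D'(\pi_A)|}\in(0,1).
$$

With fixed access the elasticity would be one. The gap is what BLTW call dampening, and it closes as access becomes prohibitively expensive.

**Corollary 2.** *If $\psi_i\to\infty$ for all $i$, then $\lambda_i^*\to0$ for all $i$, $|D'(\pi_A)|\to0$, and $\varepsilon\to1$.*

At the other extreme, even very cheap access offsets less than half of a small change in return impact.

**Corollary 3.** *The elasticity satisfies $\varepsilon=1/(1+\omega)$ with $0<\omega<1$, so $\frac12<\varepsilon<1$. If $\psi_i\to0$ for all $i$, at arbitrary relative rates, then $\varepsilon\to\frac12$.*

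The last two results describe how the frictions interact.

**Corollary 4.** *Multiplying $\varphi$ and every $\psi_i$ by $k>0$ multiplies $\pi_A$ by $k$. The arguments $d_i\pi_A\tau^2/\psi_i$, the intensities $\lambda_i^*$, and equilibrium residual demand do not change.*

**Corollary 5.** *Suppose that $\psi_i=ad_i$ whenever $d_i>0$, for a common $a>0$, and let $w=\frac12W(2\varphi D_0\tau^2/a)>0$. Then every operator with $d_i>0$ chooses $\lambda_i^*=w/\tau$, and*

$$
\varepsilon=\frac{1+w}{1+2w}\in\Big(\frac12,1\Big),\qquad
\frac{\partial\varepsilon}{\partial\log a}=\frac{w}{(1+2w)^3}>0.
$$

### 4.3 Comparison with the Original Proof

The access rule (3) is a brief calculation in both proofs, and we claim no real saving there. The saving lies in the equilibrium analysis, which now rests on the two displays (A.1) and (A.2).

| Claim | Argument in BLTW | Argument here |
|---|---|---|
| Existence and uniqueness | Crossing of monotone curves | The slope in (A.1) exceeds one |
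| First elasticity formula | Implicit function theorem | Reciprocal of that slope |
| Second formula and bounds | Compute $W'$ and $D'$, then substitute | The same reciprocal |
| Scale invariance | Guess, verify, and invoke uniqueness | (A.2) is unchanged |
| Expensive access | Bound the premium above and below | $x\le D_0$ in (A.2) |
| Cheap access | Transform the fixed point and derive contradictory growth rates | $x\ge d_ie^{-w_i}$ in (A.2) |
| Proportional costs | Solve and derive the elasticity again | Specialize (A.1) and (A.2) |

BLTW state the cheap-access limit in general but prove it along rays $\psi_i=\epsilon c_i$ with fixed $c_i$. Our inequality treats each operator separately, so it needs no such restriction.

## 5. Finite Changes and Counterfactuals

Because the slope bound holds along the whole curve, it also controls large policy changes.

**Corollary 6.** *Let $\pi_0>0$ be any trial premium, and suppose that $s=\varphi D(\pi_0)/\pi_0<1$. Then*

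$$
s<\frac{\pi_A}{\pi_0}<\sqrt s.
$$

To evaluate a reform, apply this in the reformed economy with $\pi_0$ equal to the old premium. Halving return impact gives $s=\frac12$. The premium therefore falls by between $1-1/\sqrt2\approx29.3\%$ and $50\%$, whatever the shortfalls and access costs. BLTW report $37.7\%$ in their calibration.

Next, give a group of operators its own surrender window, with the same $\varphi$ and $\tau$. Then $s$ is the group's share of the old residual demand. A group with a one-quarter share sees its premium fall by between $50\%$ and $75\%$. BLTW report $58.4\%$ for four size-balanced groups. That comparison is only indicative, because their groups need not have exactly equal residual shares.

## 6. Conclusions

The equilibrium theory of BLTW follows from writing the market-clearing condition in two ways. Solved for return impact, it defines a curve with logarithmic slope between one and two, and inverting the curve gives the premium and its elasticity. Written in terms of residual demand, it displays scale invariance, both limits, and the proportional-cost solution. The shorter argument also allows unequal rates in the cheap-access limit and bounds the effect of finite reforms.

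## References

Balasko, Yves. 1975. "The Graph of the Walras Correspondence." *Econometrica* 43(5/6): 907–912.

Borri, Nicola, Yukun Liu, Aleh Tsyvinski, and Xi Wu. 2026. "Trading Frictions in Dynamic Cap-and-Trade Markets." arXiv:2606.03767, version dated October 19, 2026.

Corless, Robert M., Gaston H. Gonnet, David E. G. Hare, David J. Jeffrey, and Donald E. Knuth. 1996. "On the Lambert W Function." *Advances in Computational Mathematics* 5: 329–359.

Corless, Robert M., and David J. Jeffrey. 2002. "The Wright ω Function." In *AISC–Calculemus 2002*, Lecture Notes in Artificial Intelligence 2385, 76–89. Springer.

Cornes, Richard, and Roger Hartley. 2007. "Aggregative Public Good Games." *Journal of Public Economic Theory* 9(2): 201–219.

Feyzmahdavian, Hamid Reza, Mikael Johansson, and Themistoklis Charalambous. 2012. "Contractive Interference Functions and Rates of Convergence of Distributed Power Control Laws." arXiv:1201.3740.

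Weyl, E. Glen, and Michal Fabinger. 2013. "Pass-Through as an Economic Tool: Principles of Incidence under Imperfect Competition." *Journal of Political Economy* 121(3): 528–583.

## A. Appendix: Derivations and Proofs

### Step 1. The Access Rule

Put $y=\lambda\tau$ and $z=d_i\pi\tau^2/\psi_i$. The derivative in $\lambda$ of the objective in (1) is $(\psi_i/\tau)e^{-y}(z-ye^y)$, which has the sign of $W(z)-y$. The unique maximum is therefore at $y=W(z)$, including when $z=0$. This is (3).

Since $W$ increases continuously and strictly from $0$ to $\infty$, the properties of $\lambda_i^*$ and $\varphi D$ listed in Proposition 1 follow term by term. Operators with $d_i=0$ choose zero intensity and contribute nothing to $D$ or $\omega$, so we omit them below.

### Step 2. One Slope: Proposition 1, Corollary 1, and the Bounds

Zero does not solve (2), because $D_0>0$. Write $\pi=e^p$. Then (2) says

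$$
\log\varphi=F(p),\qquad\text{where }F(p)=p-\log D(e^p).
$$

By (3), $w_i+\log w_i=p+\log(d_i\tau^2/\psi_i)$. The left side has derivative $1+1/w_i>0$ in $w_i$, so $w_i$ is differentiable in $p$, with $dw_i/dp=w_i/(1+w_i)\in(0,1)$. Hence

$$
F'(p)=1-\frac{\pi D'(\pi)}{D(\pi)}=1+\sum_i\varrho_i\frac{w_i}{1+w_i}=1+\omega\in(1,2). \tag{A.1}
$$

A function on $\mathbb R$ with slope above one is a bijection onto $\mathbb R$ with a differentiable inverse. The unique equilibrium is thus $\log\pi_A=F^{-1}(\log\varphi)$, and

$$
\varepsilon=\frac1{F'}=\frac1{1+\omega}\in\Big(\frac12,1\Big).
$$

At equilibrium $\pi/D(\pi)=\varphi$, so (A.1) also gives $-\varphi D'(\pi_A)=\omega>0$. Proposition 1, Corollary 1, and the first assertion of Corollary 3 follow. $\square$

### Step 3. One Rescaling: Corollaries 2–5

Put $x=\pi_A/\varphi$ and $\theta_i=\varphi\tau^2d_i/\psi_i$. In these variables, conditions (2) and (3) read

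$$
x=\sum_jd_je^{-w_j},\qquad w_ie^{w_i}=\theta_ix. \tag{A.2}
$$

By Step 2, this system has exactly one nonnegative solution.

*Scaling.* Multiplying $\varphi$ and all $\psi_i$ by $k$ leaves (A.2) unchanged. So $x$ and every $w_i$ are unchanged, and $\pi_A=\varphi x$ is multiplied by $k$. This is Corollary 4.

*Limits.* The first equation in (A.2) gives $d_ie^{-w_i}\le x\le D_0$. The second then gives

$$
w_i\le\theta_iD_0,\qquad w_ie^{2w_i}\ge\theta_id_i.
$$

Recall that $\omega$ is an average of the finitely many numbers $w_i/(1+w_i)$. If all $\psi_i\to\infty$, the first inequality sends every $w_i$ to zero. Then $\varphi|D'(\pi_A)|=\omega\to0$ and $\varepsilon\to1$, which is Corollary 2. If all $\psi_i\to0$, the second sends every $w_i$ to infinity. Then $\omega\to1$ and $\varepsilon\to\frac12$, which completes Corollary 3.

*Proportional costs.* If $\psi_i=ad_i$, every $\theta_i$ equals $\varphi\tau^2/a$. By (A.2), the $w_i$ share a value $w$ with $we^{2w}=\varphi\tau^2D_0/a$, which is the value in Corollary 5. Now $\omega=w/(1+w)$, so $\varepsilon=(1+w)/(1+2w)$. Since $\log a=\log(\varphi\tau^2D_0)-\log w-2w$,

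$$
\frac{\partial\varepsilon}{\partial\log a}=\frac{d\varepsilon/dw}{d\log a/dw}=\frac{-(1+2w)^{-2}}{-(1+2w)/w}=\frac{w}{(1+2w)^3}>0.
$$

This is Corollary 5. $\square$

### Finite Changes: Corollary 6

By the definition of $s$, we have $F(\log\pi_0)-F(\log\pi_A)=\log(1/s)>0$. The mean value theorem and (A.1) give

$$
\tfrac12\log(1/s)<\log(\pi_0/\pi_A)<\log(1/s),
$$

which is equivalent to $s<\pi_A/\pi_0<\sqrt s$. $\square$
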